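\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{color}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\sdd}{\mathbf{c}_{00}}
\newcommand{\sdu}{\mathbf{c}_{01}}
\newcommand{\suu}{\mathbf{c}_{11}}
\newcommand{\rcont}{\mathbf{rcont}}
\newcommand{\black}{\mathbf{black}}
\newcommand{\white}{\mathbf{white}}
\newcommand{\face}{\mathbf{face}}
\newcommand{\outdeg}{\mathbf{outdeg}}
\newcommand{\free}{\mathbf{free}}
\newcommand{\proper}{\mathbf{prop}}
\newcommand{\Wdeg}{\mathbf{White}}
\newcommand{\Bdeg}{\mathbf{Black}}
\newcommand{\Fdeg}{\mathbf{Face}}
\newcommand{\Des}{\mathbf{Des}}
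\newcommand{\Clu}{\mathbf{Clu}}
\newcommand{\Con}{\mathbf{Con}}
\newcommand{\Map}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}

\title{Chapoton's new intervals, bipartite maps and constellations\\ on all surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fang gave a bijection between Chapoton's new intervals of the Tamari lattice and bipartite planar maps. We remove the planarity hypothesis. If the brackets of the lower element of an interval are allowed to cross and to twist, they define a surface. We show that the inequalities defining new intervals then encode exactly the bipartite maps on that surface, orientable or not. The bijection is given by a closed formula, and it records the degrees of all white vertices, black vertices and faces. We also extend the correspondence to the $m$-Tamari lattices and to constellations, again on every surface.
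\end{abstract}

\section{Introduction}

Intervals of the Tamari lattice have been linked to planar maps since Chapoton \cite{ch06} counted them and Bernardi and Bonichon \cite{BB} related them to triangulations. Among them are Chapoton's \emph{new intervals}, those that cannot be obtained by grafting smaller ones. Fang \cite[Theorem~1.1]{fang} constructed a bijection between new intervals $I$ of size $n+1$ and rooted bipartite planar maps $M$ with $n$ edges such that
\[
\white(M)=\sdd(I),\quad \black(M)=\sdu(I),\quad \face(M)=1+\suu(I),\quad \outdeg(M)=\rcont(I)-1 .
\]
This explains a ternary symmetry found by Chapoton and Fusy. He also observed that the face degrees can be read on the lower path \cite[Remark~1]{fang}.

New intervals of size $n+1$ are equivalent to Rognerud's \emph{modern} intervals of size $n$ \cite{rognerud}, and Fang, Fusy and Nadeau \cite{FFN} encoded them by blossoming trees. For a different order, the greedy $m$-Tamari order, Bousquet-M\'elou and Chapoton \cite{BMC} proved that intervals are equinumerous with planar $(m+1)$-constellations, and Biane and Fang \cite{BF} gave a bijection for $m=1$. All the maps in these works are planar.

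In this article, we extend Fang's theorem to all surfaces. A new interval is a pair $[P,Q]$ of Dyck paths whose bracket vectors satisfy certain inequalities. We keep these inequalities, but let $P$ be an arbitrary integer vector, whose brackets may cross and, for negative entries, twist. Such a $P$ defines a surface, which does not depend on $Q$, and which is the sphere exactly when $P$ is a Dyck path. New intervals on the sphere are thus Chapoton's. On orientable surfaces they are intervals of the weak order on permutations (Remark~\ref{rmk:weak}). Surfaces are closed and connected, and all statistics are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:bip}
For every surface $S$, orientable or not, and every $n\ge1$, there is a bijection $I\mapsto M$ from new intervals of size $n+1$ on $S$ to rooted bipartite maps with $n$ edges on $S$, under which the three degree distributions of $M$ are
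\[
\Wdeg(M)=\Des(I),\qquad \Bdeg(M)=\Clu(I),\qquad \Fdeg(M)=\Con(I).
\]
Moreover, with $\chi(S)$ the Euler characteristic of $S$,
\begin{align*}
\white(M)&=\sdd(I), & \black(M)&=\sdu(I),\\
\face(M)&=\chi(S)-1+\suu(I), & \outdeg(M)&=\rcont(I)-1.
\end{align*}
\end{thm}

On the sphere, this gives Fang's statement, refined by the degrees of all vertices. The bijection is the formula~\eqref{eq:map} below. Our second result replaces the Tamari lattice by the $m$-Tamari lattice of \cite{BPR}, for which we define modern intervals. Bipartite maps are $2$-constellations, so it also contains Fang's statement, as the case $m=1$ on the sphere.

\begin{thm}\label{thm:const}
For every surface $S$ and all $m,n\ge1$, there is a bijection from modern $m$-Tamari intervals of size $n$ on $S$ to rooted $(m+1)$-constellations of size $n$ on $S$. The image of $I=[P,Q]$ has $\free_c(I)$ vertices of color $c$, for $0\le c\le m$. The degrees of its vertices of color $0$ are the sizes of the branches of $Q$, and the degrees of its faces are those of the faces of $P$. In both cases, roots correspond to roots.
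\end{thm}

Several of our tools are classical. The decompositions of maps that we use follow the root deletion of Tutte \cite{tutte} and its versions for constellations in \cite{thesis,CD}. Splitting a hypermap into a tree and touring this tree is an idea of Cori and Mach\`i; see Cori and Hetyei \cite{CH}. Other codes for orientable maps and hypermaps of any genus appear in \cite{WL,OMR,cori}. What we add is that the inequalities of new intervals give such a code, in which the surface and the faces depend on the lower element alone, and the white vertices on the upper element alone.

Section~\ref{sec:prelim} defines intervals on a surface. Section~\ref{sec:bip} treats bipartite maps and Section~\ref{sec:const} treats constellations. In Section~\ref{sec:sym} we deduce the theorems and some consequences, including a model that records all degrees of orientable constellations.

\section{Preliminaries}\label{sec:prelim}

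A \tdef{matching} is an involution without fixed points on a finite set, whose elements we call \tdef{flags}. The union of two matchings $\eta,\delta$ consists of alternating cycles, the \tdef{cycles of $(\eta,\delta)$}. The \tdef{degree} of a cycle is half its number of flags. For distinct flags $x,y$, the \tdef{switch} $\delta[x,y]$ is the matching that pairs $x$ with $y$ and $\delta(x)$ with $\delta(y)$, and agrees with $\delta$ elsewhere. If $x$ and $y$ lie on different cycles of $(\eta,\delta)$, this switch merges the two cycles and preserves the others.

Let $m\ge1$. A (rooted) \tdef{$(m+1)$-constellation} of size $n\geq 1$ is a tuple $(\delta_0,\dots,\delta_{m+1})$ of matchings on $2n$ flags whose union is connected, with a root flag $r$, up to renaming the flags. Its \tdef{vertices of color $c$}, for $0\le c\le m$, are the cycles of $(\delta_c,\delta_{c+1})$, and its \tdef{faces} are the cycles of $(\delta_0,\delta_{m+1})$. Those containing $r$ are the root vertices and the root face. Its surface is obtained from one $(m+2)$-gon per flag by gluing the sides numbered $c$ according to $\delta_c$. This surface has Euler characteristic
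\begin{equation}\label{eq:euler}
\#\text{vertices}+\#\text{faces}-mn .
\end{equation}
It is orientable if and only if there is a \tdef{signing}, that is, a choice of signs for the flags that every $\delta_c$ reverses. These are the constellations of \cite{CD}, in the encoding of \cite{bendali}. In the orientable case, the permutations $\delta_{c+1}\delta_c$ of the flags having the sign of $r$ give the usual description by transitive $(m+1)$-tuples of permutations \cite{BMS}.

For $m=1$ we get the rooted \tdef{bipartite maps} with $n$ edges \cite{GJ}. Flags are sides of edges, paired by $\delta_0$ across white corners, by $\delta_1$ across edges, and by $\delta_2$ across black corners. Colors $0$ and $1$ are white and black, and the degree of a face is half its number of corners. We write $\Wdeg(M)$, $\Bdeg(M)$, $\Fdeg(M)$ for the partitions of $n$ formed by the degrees of the white vertices, black vertices and faces, each with the part of the root marked. Their numbers of parts are $\white(M)$, $\black(M)$, $\face(M)$, and $\outdeg(M)$ is the marked part of $\Fdeg(M)$.

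An \tdef{$m$-Dyck path} of size $n$ has $n$ up steps $u$ of height $m$ and $mn$ unit down steps $d$, and never goes below its starting height. A \tdef{rising contact} is an up step starting at that height. A non-empty path factors uniquely as
\[
Q=Q_{m+1}\,u\,Q_1\,d\,Q_2\,d\cdots Q_m\,d ,
\]
where the $Q_c$ are $m$-Dyck paths. The displayed $u$ is the \tdef{root node}, it \tdef{matches} the $m$ displayed down steps, and $Q_c$ is the content of its \tdef{slot} $c$. Iterating gives a tree whose nodes are the up steps, numbered $1,\dots,n$ from left to right. A \tdef{branch} is a maximal sequence of nodes, each of which is the child in slot $1$ of the previous one. The \tdef{bracket vector} has entries $V_Q(i,c)$, the number of nodes in slots $1,\dots,c$ of node $i$, for $1\le c\le m$. The \tdef{$m$-Tamari order} is the componentwise order on bracket vectors. For $m=1$ this is \cite{HT}, and the general case follows by the substitution $u\mapsto u^m$ \cite[Proposition~4]{BFP}. When $m=1$ we omit the index $c$.

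A \tdef{bracketing} $P$ of size $n$ is any array of integers $V_P(i,c)$, for $1\le i\le n$ and $1\le c\le m$, with $|V_P(i,c)|\le n-i$. We view paths as bracketings, and we set $V_P(i,0)=0$. The bracketing is \tdef{untwisted} if it has no negative entry. A pair $(i,c)$ is \tdef{proper} if $c\ge1$ and $V_P(i,c)\neq V_P(i,c-1)$, and $\proper(P)$ is the number of proper pairs. If $P$ is a path and $c\geq 1$, being proper means that slot $c$ of $i$ is non-empty.

We now attach a surface to $P$. Place the flags $-1,+1,-2,+2,\dots,-n,+n$ in this order around a disc. The arc from $-i$ to $+i$ is \tdef{gap} $i$, and the arc from $+(i-1)$ to $-i$ is \tdef{link} $i$, with indices modulo $n$. Let $\varepsilon$ pair the ends of each gap and $\lambda$ the ends of each link. The \tdef{target} of $(i,c)$ is the flag
\[
e(i,c)=\begin{cases}+(i+V_P(i,c))&\text{if }V_P(i,c)\ge0,\\ -(i+|V_P(i,c)|)&\text{if }V_P(i,c)<0.\end{cases}
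\]
For $i=n,\dots,1$, and for each $i$ in the order $c=1,\dots,m$, attach a band to the disc, twisted if and only if $V_P(i,c)<0$. Its feet lie in gaps, one next to $-i$ and the other next to $e(i,c)$, closer to these flags than all earlier feet. Capping the boundary circles with discs gives the surface $S(P)$. A \tdef{face} of $P$ is a boundary circle that contains a link, and its degree is its number of links. The root face contains link $1$, and $\face(P)$ is the number of faces. Finally, $\gamma_P$ is the matching obtained from $\varepsilon$ by the switches $[-i,e(i,c)]$, performed in the order of attachment.

\begin{lem}\label{lem:surface}
Let $P$ be a bracketing.
\begin{enumerate}
\item The faces of $P$ are the cycles of $(\lambda,\gamma_P)$, with the same degrees, and
$\chi(S(P))=1-\proper(P)+\face(P)$.
\item $S(P)$ is orientable if and only if $P$ is untwisted. In this case $\gamma_P$ reverses signs.
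\item $S(P)$ is the sphere if and only if $P$ is an $m$-Dyck path. In this case the degree of the root face is the number of rising contacts of $P$. The other face degrees are the numbers of rising contacts of the non-empty paths in slots $1,\dots,m$ of the nodes of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
At each stage, the boundary without the links consists of some circles and of $n$ arcs. The arcs define a matching $\gamma$, initially $\varepsilon$. By the twisting rule, one side of the band $(i,c)$ joins $-i$ directly to $e(i,c)$, and the other side joins what remains of the arcs that started at these flags. So $\gamma$ becomes $\gamma[-i,e(i,c)]$, and a circle without links appears exactly when $\gamma(-i)=e(i,c)$ already. Just before this attachment we have $\gamma(-i)=e(i,c-1)$, since the bands of larger nodes do not touch gap $i$. Hence there are $mn-\proper(P)$ circles without links, and $\chi(S(P))=1-mn+(mn-\proper(P))+\face(P)$.

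For the second point, a disc with bands is orientable exactly when no band is twisted, and a switch $[-i,+j]$ preserves the property of reversing signs.

The surface is the sphere exactly when $P$ is untwisted and no two bands cross. For untwisted $P$, gap $j$ contains the opening feet of $(j,m),\dots,(j,1)$, followed by the closing feet with target $+j$ in their order of attachment. If no bands cross, write $u$ for each group of $m$ opening feet and $d$ for each closing foot. This gives an $m$-Dyck path whose matched steps are joined by the bands, so its bracket vector is $V_P$. Conversely, in an $m$-Dyck path, the run of down steps after node $j$ matches the pairs $(i,c)$ with $i+V_P(i,c)=j$, by decreasing $i$ and then increasing $c$. This is the order of attachment, so the bands do not cross. Link $j$ then lies just before the $j$-th up step, and two links are on the same face if and only if they lie under the same bands. The degrees follow.
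\end{proof}

An \tdef{$m$-Tamari interval on $S$}, or simply an interval, is a pair $I=[P,Q]$ of a bracketing and an $m$-Dyck path of the same size, with $S(P)=S$ and $|V_P(i,c)|\le V_Q(i,c)$ for all $i,c$. By Lemma~\ref{lem:surface}, the intervals on the sphere are the usual ones. We call $I$ \tdef{modern} if
\[
\text{slot $c+1$ of node $i$ in $Q$ is empty whenever $(i,c)$ is proper in $P$.}
\]
For $0\le c\le m$, a pair $(i,c)$ is \tdef{free} if it is not proper and slot $c+1$ of $i$ in $Q$ is empty. Let $\free_c(I)$ be the number of nodes $i$ such that $(i,c)$ is free. Exactly $n-1$ of the $(m+1)n$ slots of $Q$ are non-empty, so a modern interval has $mn+1-\proper(P)$ free pairs. By \eqref{eq:euler}, Lemma~\ref{lem:surface} and the classification of surfaces, we obtain the following.

\begin{lem}\label{lem:same}
Let $I=[P,Q]$ be modern. Suppose that a constellation of the same size has $\sum_c\free_c(I)$ vertices and $\face(P)$ faces, and is orientable if and only if $P$ is untwisted. Then its surface is $S(P)$.
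\end{lem}

For the rest of this section, $m=1$. An interval $I=[P,Q]$ of size $n+1\ge2$ is \tdef{new} if
\begin{itemize}
\item[(i)] $V_Q(1)=n$;
\item[(ii)] $|V_P(i)|\le V_Q(i+1)$ whenever $V_Q(i)>0$.
\end{itemize}
On the sphere, these are the conditions used in \cite{fang}. We let $\sdd(I)$, $\sdu(I)$ and $\suu(I)$ count the indices $i$ with $V_P(i)=V_Q(i)=0$, with $V_P(i)=0\ne V_Q(i)$, and with $V_P(i)\ne0$ respectively. We let $\rcont(I)$ be the degree of the root face of $P$. On the sphere, these are Fang's statistics, and the bijection in the next lemma is Rognerud's \cite{rognerud}.

\begin{lem}\label{lem:rise}
For $n\ge1$, appending a zero to $V_P$ and replacing $Q$ by $uQd$ is a bijection $I\mapsto\hat I$ from modern intervals of size $n$ on $S$ to new intervals of size $n+1$ on $S$. We have $\sdd(\hat I)=\free_0(I)$, $\sdu(\hat I)=\free_1(I)$ and $\suu(\hat I)=\proper(P)$, and the root face of $P$ has degree $\rcont(\hat I)-1$.
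\end{lem}

\begin{proof}
Condition (i) says that the upper path has the form $\hat Q=uQd$, and the last entry of a bracketing is always zero. We have $V_{\hat Q}(i+1)=V_Q(i)$. For $i\le n$, we have $V_{\hat Q}(i)>0$ exactly when slot $2$ of $i$ in $Q$ is empty, and then $V_{\hat Q}(i+1)<V_{\hat Q}(i)$. The inequalities on $\hat I$ therefore say that $|V_P(i)|\le V_Q(i)$ if this slot is empty, and that $V_P(i)=0$ otherwise. This means that $I$ is a modern interval, and the three equalities follow as well. The final zero adds one link to the root face and an untwisted band with adjacent feet, so the surface is unchanged.
\end{proof}

Let $I=[P,Q]$ be modern of size $n$. A \tdef{descent} of $Q$ is a maximal run of down steps. The up steps matching one descent form a branch. Two up steps of $Q$ are \tdef{siblings} if they start at the same height and $Q$ does not go below this height between them. The \tdef{clusters} of $I$ are the classes of the smallest equivalence relation on $\{1,\dots,n\}$ in which siblings are equivalent and each $i$ is equivalent to $i+|V_P(i)|$. We define three marked partitions of $n$:
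\begin{itemize}
\item $\Des(I)$ lists the lengths of the descents of $Q$, with the last one marked;
\item $\Clu(I)$ lists the sizes of the clusters, with that of node $1$ marked;
\item $\Con(I)$ lists the degrees of the faces of $P$, with that of the root face marked.
\end{itemize}
On the sphere, $\Con(I)$ lists numbers of rising contacts, by Lemma~\ref{lem:surface}. We assign the same three partitions to the new interval $\hat I$.

\section{Intervals and bipartite maps}\label{sec:bip}

In this section $m=1$. By Lemma~\ref{lem:rise}, we can work with modern intervals.

\subsection{From intervals to bipartite maps}

Let $I=[P,Q]$ be modern of size $n$. Let $s(i)$ be the next sibling of $i$ in $Q$, taken cyclically, so that the last node of a sibling class is sent to the first. Let $\alpha_Q$ be the matching that pairs $+i$ with $-s(i)$. We define
\begin{equation}\label{eq:map}
\Map(I)=(\lambda,\ \alpha_Q,\ \gamma_P),\qquad\text{rooted at the flag }-1.
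\end{equation}
Informally, $(\lambda,\alpha_Q,\varepsilon)$ is a bipartite plane tree whose black corners are the gaps, and each non-zero entry of $P$ glues two black corners together. For example, for $Q=uuuddd$, the vectors $(2,1,0)$ and $(1,1,0)$ give a triple edge on the sphere and on the torus respectively. For $Q=uudd$, the vector $(-1,0)$ gives a double edge on the projective plane.

We first compute the cycles of $\Map(I)$. Its connectedness is part of Proposition~\ref{prop:bij}.

\begin{prop}\label{prop:stat}
For $M=\Map(I)$, we have $\Wdeg(M)=\Des(I)$, $\Bdeg(M)=\Clu(I)$ and $\Fdeg(M)=\Con(I)$. Furthermore, $\white(M)=\free_0(I)$ and $\black(M)=\free_1(I)$.
\end{prop}

\begin{proof}
The claim on faces is Lemma~\ref{lem:surface}(1).

For white vertices, $\alpha_Q\lambda$ sends $+i$ to $+\rho(i)$, where $\rho(i)=s^{-1}(i+1)$, with indices modulo $n$. If $V_Q(i)>0$, then $i+1$ is the first node of its sibling class. So $\rho(i)$ is the last one, which is the child of $i$ in slot $1$. If $V_Q(i)=0$, then $i$ ends a branch. The descent after $i$ ends with the step matching the first node $a$ of this branch, so $i+1=s(a)$ and $\rho(i)=a$. The cycles of $\rho$ are thus the branches, and there are $\free_0(I)$ of them. Since $-1=\lambda(+n)$, the root white vertex comes from the last descent.

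For black vertices, each cycle of $(\alpha_Q,\varepsilon)$ consists of the flags $\pm i$ with $i$ in one sibling class. For each $i$ with $V_P(i)\ne0$, draw an arrow from the class of $i$ to that of $i+|V_P(i)|$. As $I$ is modern, such an $i$ is the first node of its class, so at most one arrow leaves each class. As $|V_P(i)|\le V_Q(i)$, every arrow goes to a class of greater height. The arrows therefore form a forest. Hence each non-trivial switch in the definition of $\gamma_P$ merges two different cycles, and the cycles of $(\alpha_Q,\gamma_P)$ are given by the clusters. Their number is that of the classes without an outgoing arrow, which is $\free_1(I)$. The root flag $-1$ lies in the cluster of $1$.
\end{proof}

\subsection{From bipartite maps to intervals}

Let $M=(\delta_0,\delta_1,\delta_2)$ be a bipartite map with root $r$, and let $\bar r=\delta_1(r)$. To delete the root edge, we apply the switch $[r,\bar r]$ to $\delta_0$ and $\delta_2$, and discard $r$ and $\bar r$. Each remaining component contains $\delta_0(\bar r)$ or $\delta_2(\bar r)$. Let $M_1$ be the component of $\delta_0(\bar r)$, rooted at this flag, with $M_1$ empty if $\delta_0(\bar r)=r$. There are two cases.
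\begin{itemize}
\item[\textbf{(A)}] $M_1$ contains all remaining flags. We record $x=\delta_2(r)$, which is $\bar r$ or a flag of $M_1$.
\item[\textbf{(B)}] There is another, non-empty, component $M_2$. We root it at $\delta_2(\bar r)$.
\end{itemize}
Any data $(M_1,x)$ or $(M_1,M_2)$ come from exactly one map, which is rebuilt as follows, with $r_j$ the root of $M_j$. Add the pair $\{r,\bar r\}$ to the three matchings. Apply the switch $[\bar r,r_1]$ to $\delta_0$ if $M_1$ is not empty. Then apply to $\delta_2$ the switch $[r,x]$ in Case (A), or $[\bar r,r_2]$ in Case (B).

\begin{prop}\label{prop:bij}
For $n\ge1$, the transformation $\Map$ is a bijection from modern intervals of size $n$ on $S$ to bipartite maps with $n$ edges on $S$.
\end{prop}

\begin{proof}
We first take all surfaces together and use induction on $n$, sending the empty interval to the empty map. Write $Q=Q_2\,u\,Q_1\,d$, and let $k$ be the root node. The entries of $P$ at the nodes of $Q_1$ and $Q_2$ give modern intervals $I_1=[P_1,Q_1]$ and $I_2=[P_2,Q_2]$, which are arbitrary. If $Q_2$ is empty, then $k=1$ and $V_P(1)$ is any integer of absolute value at most $n-1$. Equivalently, $e(1)$ is any flag other than $-1$. If $Q_2$ is not empty, then $V_P(k)=0$.

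It thus suffices to show that $\Map(I)$ is the map rebuilt from $(\Map(I_1),e(1))$ in the first case, and from $(\Map(I_1),\Map(I_2))$ in the second. We take $r=-1$ and $\bar r=+k$. We rename the flags $\pm j$ of $\Map(I_1)$ as $\pm(j+k)$, and the root flag of $\Map(I_2)$ as $-k$. Let us compare the three matchings.
\begin{itemize}
\item The rebuilt $\delta_0$ pairs $+k$ with $-(k+1)$ and $+n$ with $-1$, these pairs being equal if $Q_1$ is empty. If $k>1$, it pairs $+(k-1)$ with the renamed root $-k$. So $\delta_0=\lambda$.
\item We have $s(k)=1$, which gives the pair $\{r,\bar r\}$. If $k>1$, the root node $k'$ of $Q_2$ has next sibling $1$ in $Q_2$ and $k$ in $Q$, in agreement with the renaming. The other values of $s$ are inherited from $Q_1$ and $Q_2$. So $\delta_1=\alpha_Q$.
\item If $k=1$, the switch $[r,e(1)]$ is the last switch in the definition of $\gamma_P$. If $k>1$, the switch $[+k,-k]$ pairs $+k$ with $-k$ and $-1$ with $\gamma_{P_2}(-1)$. The result is the union of $\gamma_{P_2}$, the pair $\{-k,+k\}$ and the shift of $\gamma_{P_1}$. In both cases $\delta_2=\gamma_P$.
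\end{itemize}
Hence $\Map(I)$ is connected and $\Map$ is a bijection.

If $P$ is untwisted, the signs of the flags form a signing of $\Map(I)$. Conversely, a signing of $\Map(I)$ restricts to signings of $\Map(I_1)$ and $\Map(I_2)$, so $P_1$ and $P_2$ are untwisted by induction. Only the entry $V_P(1)$ in the case $k=1<n$ remains to be checked. As $\Map(I_1)$ is connected, we may assume that the signing agrees on it with the signs of the flags. The signing then makes $r=\lambda(+n)$ negative and $e(1)=\gamma_P(r)$ positive, so $V_P(1)\ge0$. Thus $\Map(I)$ is orientable if and only if $P$ is untwisted. By Proposition~\ref{prop:stat} and Lemma~\ref{lem:same}, its surface is $S(P)$.
\end{proof}

\section{Intervals and constellations}\label{sec:const}

We now fix any $m\ge1$. We decompose both families one color at a time, taking all sizes and all surfaces together.

\subsection{Decomposing constellations}

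For $-1\le c\le m$, let $\cC_c$ be the set of $(m+1)$-constellations with $\delta_{c+1}(r)=\dots=\delta_{m+1}(r)$. Then $\cC_{-1}$ contains only the constellation of size $1$, and $\cC_m$ contains all of them. Let $0\le c\le m$, let $M\in\cC_{c-1}$, and put $y=\delta_c(r)=\delta_{m+1}(r)$. We define two operations, both keeping $r$ as the root.
\begin{itemize}
\item[\textbf{(A)}] For a flag $x\notin\{r,y\}$ of $M$, we obtain $A_c(M,x)$ by conjugating $\delta_{c+1},\dots,\delta_{m+1}$ by the transposition $(x\,y)$.
\item[\textbf{(B)}] For a constellation $M'$ with root $r'$, we obtain $B_c(M,M')$ by the same conjugation in the disjoint union of $M$ and $M'$, with $x=\delta_0(r')$.
\end{itemize}

\begin{lem}\label{lem:dec-const}
These operations produce each element of $\cC_c\setminus\cC_{c-1}$ exactly once, and nothing else. In both cases:
\begin{enumerate}
\item $\delta_0,\dots,\delta_c$ are unchanged, and $\delta_{m+1}$ becomes $\delta_{m+1}[r,x]$;
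\item the vertex $\{r,y\}$ of color $c$ merges with the one containing $x$, and the number of vertices of every other color is unchanged;
\item the signings of the result are the signings of the initial tuple in which $x$ and $y$ have the same sign.
\end{enumerate}
\end{lem}

\begin{proof}
If $\delta(r)=y$, then conjugating $\delta$ by $(x\,y)$ gives $\delta[r,x]$. This proves (1) and the claim on color $c$. The two matchings of any other color are either both unchanged or both conjugated, which proves (2). In the result we have $\delta_c(r)=y$ and $\delta_{c+1}(r)=\dots=\delta_{m+1}(r)=x$. So $x$ and $y$ have the same sign in each of its signings. Conjugation by a transposition of two flags of the same sign preserves a signing, and (3) follows. Moreover, the component of $r$ in the result contains $x$ and $y$. It is therefore stable under $(x\,y)$, hence under the initial matchings. So the result is connected, and it lies in $\cC_c\setminus\cC_{c-1}$.

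Conversely, given an element of $\cC_c\setminus\cC_{c-1}$, we must take $y=\delta_c(r)$ and $x=\delta_{c+1}(r)$, which are distinct. Conjugating back gives a tuple with $\delta_c(r)=\dots=\delta_{m+1}(r)=y$. Each of its components contains $x$ or $y$, since a component avoiding both is not affected by the conjugation. If there is one component, we are in Case (A). If there are two, we are in Case (B), with $r'=\delta_0(x)$.
\end{proof}

\subsection{Decomposing intervals}

For $-1\le c\le m$, let $\cJ_c$ be the set of non-empty modern intervals in which $(k,c')$ is free for all $c'>c$, where $k$ is the root node of the upper path. Then $\cJ_{-1}$ contains only the interval of size $1$, and $\cJ_m$ contains all of them. Let $0\le c\le m$ and $I=[P,Q]\in\cJ_{c-1}$. Slots $c+1,\dots,m+1$ of the root node are empty, so $k=1$. Note also that $\gamma_P(-1)=e(1,m)$. We again define two operations.
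\begin{itemize}
\item[\textbf{(A')}] For a flag $x\notin\{-1,\gamma_P(-1)\}$, we obtain $A_c(I,x)$ by changing the targets $e(1,c),\dots,e(1,m)$ to $x$. There is no such flag when $c=0$.
\item[\textbf{(B')}] For $I'=[P',Q']\in\cJ_m$, we obtain $B_c(I,I')$ by putting $Q'$ into slot $c+1$ of the root node of $Q$, each node keeping its entries in the lower bracketing. The new bracketing is the concatenation $PP'$ if $c<m$, and $P'P$ if $c=m$.
\end{itemize}

\begin{lem}\label{lem:dec-int}
These operations produce each element of $\cJ_c\setminus\cJ_{c-1}$ exactly once, and nothing else. In both cases, the pair formed by the root node and $c$ stops being free, and the set of free pairs is otherwise unchanged. In Case (A'), $\gamma_P$ becomes $\gamma_P[-1,x]$. In Case (B'), the root faces of $P$ and $P'$ merge into the new root face, and the other faces are unchanged up to a shift of indices.
\end{lem}

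\begin{proof}
In Case (A'), with $n$ the size of $I$, we have $V_Q(1,c')=n-1$ for $c'\ge c$, so the result is an interval. Since $x\neq e(1,m)=e(1,c-1)$, the pair $(1,c)$ becomes proper, and no other pair changes status. Slot $c+1$ of node $1$ is empty, so the result is modern. In Case (B'), no entry of the upper bracket vector decreases, and the pair formed by the root node and $c$ is not proper, so the result is again a modern interval. In both cases the claim on free pairs follows, and the result lies in $\cJ_c\setminus\cJ_{c-1}$.

Conversely, take $[P,Q]\in\cJ_c\setminus\cJ_{c-1}$ with root node $k$. Either $(k,c)$ is proper or slot $c+1$ of $k$ is non-empty, and not both, as the interval is modern. In the first case, slots $c+1,\dots,m+1$ of $k$ are empty, $k=1$, and $e(1,c)=\dots=e(1,m)\ne e(1,c-1)$. Resetting these targets to $e(1,c-1)$ gives the unique preimage under (A'). In the second case, $V_P(k,c')=V_P(k,c)$ for $c'\ge c$, so every band of $k$ ends at $k$ or in its slots $1,\dots,c$. The bands of any other node stay inside the slot of $k$ containing that node. Thus no band joins slot $c+1$ to the rest, and removing the content of this slot gives the unique preimage under (B').

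In Case (A'), the switches for $(1,c),\dots,(1,m)$ are the last ones. They were all trivial, and now only the first, $[-1,x]$, is not. In Case (B'), let $a$ be the size of the left factor and $N$ the total size. The matching $\gamma$ of the concatenation is the union of those of the factors. Its matching $\lambda$ comes from the union of theirs by replacing $\{+a,-1\}$ and $\{+N,-(a+1)\}$ with $\{+a,-(a+1)\}$ and $\{+N,-1\}$. This switch merges the two root faces.
\end{proof}

\subsection{From intervals to constellations}

To match the two decompositions, we carry along an identification of the faces on both sides.

\begin{prop}\label{prop:const}
There is a size-preserving bijection $\Phi:\cJ_m\to\cC_m$ that sends each $\cJ_c$ onto $\cC_c$, and for each $I=[P,Q]$ there is a bijection $\theta_I$ from the flags of $P$ to those of $\Phi(I)$, such that:
\begin{enumerate}
\item $\theta_I(-1)=r$, \ $\theta_I\lambda=\delta_0\theta_I$ \ and \ $\theta_I\gamma_P=\delta_{m+1}\theta_I$;
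\item $\Phi(I)$ is orientable if and only if $P$ is untwisted, and then $\theta_I$ carries the signs of the flags to a signing;
\item $\Phi(I)$ has $\free_c(I)$ vertices of color $c$ for every $c$, and the degrees of its vertices of color $0$ are the sizes of the branches of $Q$, the root vertex corresponding to the branch of the root node.
\end{enumerate}
\end{prop}

\begin{proof}
We match the two objects of size $1$. By induction on the size, and for each size on $c$, we set
\[
\Phi(A_c(I,x))=A_c(\Phi(I),\theta_I(x)),\qquad \Phi(B_c(I,I'))=B_c(\Phi(I),\Phi(I')).
\]
By (1), $\theta_I$ sends the flags allowed in (A') bijectively to those allowed in (A). Lemmas~\ref{lem:dec-const} and~\ref{lem:dec-int} then show that $\Phi$ is bijective at each stage. It remains to define the new $\theta$ and to check the three properties.

In Case (A'), we keep $\theta=\theta_I$. Property (1) holds because $\gamma_P$ and $\delta_{m+1}$ undergo corresponding switches. By Lemma~\ref{lem:dec-const}(3) and the induction hypothesis, the new constellation is orientable if and only if $P$ is untwisted and $x$ has the sign of $\gamma_P(-1)$, which is then positive. This says that the new bracketing is untwisted, since the replaced entries were equal to $V_P(1,c-1)$. The old signing remains a signing, so (2) holds.

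In Case (B'), we let $\theta$ agree with $\theta_I$ and $\theta_{I'}$, up to the shift, on the non-root faces. On both sides the two root faces merge, because $\delta_0(r')$ lies on the root face of $\Phi(I')$. The new root faces thus have the same degree, and there is exactly one bijection between them that satisfies (1). This completes $\theta$. If the new constellation is orientable, then so are $\Phi(I)$ and $\Phi(I')$, and the new bracketing is untwisted. Conversely, suppose that it is untwisted. In the signings given by $\theta_I$ and $\theta_{I'}$, both $\delta_{m+1}(r)$ and $\delta_0(r')$ are positive, so together they form a signing of the new constellation. It agrees with the signs carried by $\theta$ on the non-root faces. It also does on the root face, since both alternate along this cycle and are negative at $r$. This proves (2).

For (3), both operations reduce the number of vertices of color $c$ and the statistic $\free_c$ by one, and preserve the other counts. If $c\ge1$, they change neither $\delta_0,\delta_1$ nor the branches. If $c=0$, we are in Case (B') with $I$ of size $1$. The root branch of $Q'$ then gains one node, and the root vertex of color $0$ of $\Phi(I')$ gains the two flags $r$ and $y$.
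\end{proof}

\section{Symmetries and structure}\label{sec:sym}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
We send the new interval $\hat I$ to $\Map(I)$. This is a bijection by Lemma~\ref{lem:rise} and Proposition~\ref{prop:bij}. The identities follow from Proposition~\ref{prop:stat} and Lemma~\ref{lem:rise}, together with Lemma~\ref{lem:surface}(1) for the number of faces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
We take the bijection $\Phi$ of Proposition~\ref{prop:const}. Its property (3) gives the claims on vertices. Property (1) and Lemma~\ref{lem:surface}(1) give the claim on faces. With property (2), Lemma~\ref{lem:same} shows that $\Phi$ preserves the surface.
\end{proof}

The symmetry of Chapoton and Fusy now extends to partitions, to all surfaces and to all $m$.

\begin{coro}\label{coro:sym}
Fix a surface $S$ and $m,n\ge1$.
\begin{enumerate}
\item The group $\mathfrak S_3$ acts on new intervals of size $n+1$ on $S$, permuting the marked partitions $\Des$, $\Clu$ and $\Con$ accordingly.
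\item On modern $m$-Tamari intervals of size $n$ on $S$, the joint distribution of the $m+2$ statistics $\free_0,\dots,\free_m$ and $\chi(S)-1+\proper$ is symmetric.
\item The number of modern intervals in the ordinary $m$-Tamari lattice of size $n$ is
\[
\frac{(m+2)(m+1)^{n-1}}{(mn+1)(mn+2)}\binom{(m+1)n}{n}.
\]
\end{enumerate}
\end{coro}

\begin{proof}
For (1), permute $\delta_0,\delta_1,\delta_2$ while keeping the root flag, and apply Theorem~\ref{thm:bip}.

For (2), consider connected tuples of matchings on $\{1,\dots,2n\}$ rooted at $1$. Each constellation appears $(2n-1)!$ times. Take indices modulo $m+2$, and let $g$ reflect every cycle of $(\delta_{c-1},\delta_{c+1})$ about its smallest flag. Conjugation by $g$ exchanges $\delta_{c-1}$ and $\delta_{c+1}$. Hence replacing $\delta_c$ by $g\delta_cg$ is an involution that exchanges the numbers of cycles of $(\delta_{c-1},\delta_c)$ and $(\delta_c,\delta_{c+1})$. It preserves connectedness and signings, and therefore the surface. We conclude by Theorem~\ref{thm:const}.

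The formula in (3) counts rooted planar $(m+1)$-constellations of size $n$ \cite{BMS}.
\end{proof}

For $m\ge2$, Theorem~\ref{thm:const} gives the number of vertices of colors $1,\dots,m$, but not their degrees. On orientable surfaces, all degrees can be recorded by specializing $\Map$ instead. We call a modern $1$-Tamari interval $[P,Q]$ \tdef{$m$-divisible} if $m$ divides every $V_P(i)$ and the length of every descent of $Q$.

\begin{prop}\label{prop:div}
Let $S$ be orientable. Then $\Map$ induces a bijection from $m$-divisible modern intervals $I$ of size $mn$ on $S$ to $(m+1)$-constellations of size $n$ on $S$. The degrees of the vertices of color $0$ and of the faces are the parts of $\Des(I)$ and of $\Con(I)$, divided by $m$. For $1\le c\le m$, the degrees of the vertices of color $c$ are the sizes of the clusters contained in $c+m\mathbb Z$.
\end{prop}

\begin{proof}
Consider an orientable bipartite map, with rotations $\rho$ and $\beta$ of its edges around white and black vertices. Call it \emph{graded} if there is a function $\kappa$ from its edges to $\mathbb Z/m\mathbb Z$ with $\kappa\beta=\kappa$ and $\kappa\rho=\kappa+1$, equal to $1$ on the root edge. Such a $\kappa$ is unique. We recall the standard correspondence with constellations. On $E=\kappa^{-1}(1)$, put $\pi_0=\rho^m$ and $\pi_c=\rho^{1-c}\beta\rho^{c-1}$ for $1\le c\le m$. This is a transitive tuple, and every rooted transitive tuple arises exactly once, as we see by identifying the edge $\rho^{c-1}(x)$ with $(x,c)\in E\times\{1,\dots,m\}$. The cycles of $\pi_c$ for $c\ge1$ are the black vertices on which $\kappa=c$. The cycles of $\pi_0$ and of $\pi_0\pi_m\cdots\pi_1=(\rho\beta)^m|_E$ are the white vertices and the faces, with degrees divided by $m$. By \eqref{eq:euler}, the surface is preserved.

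By Proposition~\ref{prop:stat}, it remains to show that $\Map(I)$ is graded if and only if $I$ is $m$-divisible, and that then $\kappa(i)=i$, where $i$ stands for the edge $\{+i,-s(i)\}$. Here $\rho(i)=s^{-1}(i+1)$, and $\kappa\beta=\kappa$ means that $\kappa$ is constant on clusters. Suppose that $\kappa$ exists. The root edge is a sibling of $1$, and $\kappa(i+1)=\kappa(\rho(i))=\kappa(i)+1$, so $\kappa(i)=i$. Hence $m$ divides every $V_P(i)$, as well as the cycle lengths of $\rho$, which are the lengths of the descents. Conversely, suppose that $I$ is $m$-divisible. If $i<j$ are consecutive siblings, the $j-i$ down steps between them form complete descents, so $i\equiv j \pmod m$. Thus $\kappa(i)=i$ is constant on clusters and satisfies $\kappa\rho=\kappa+1$.
\end{proof}

Theorem~\ref{thm:bip} also has a consequence that involves only Chapoton's original intervals. Let $P$ be a Dyck path and let $V_P(i)>0$. Write the path in slot $1$ of $i$ as $P_2\,u\,P_1\,d$, and let $h_P(i)$ be the size of its last factor $uP_1d$.

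\begin{coro}
For $n\geq 1$, consider the sum, over new intervals of size $n+1$ on the sphere,
\[
\sum_{[P,Q]}\ \prod_{i\,:\,V_P(i)>0} a\,h_P(i).
\]
For $a=1$, it counts rooted bipartite maps with $n$ edges on all orientable surfaces. For $a=2$, it counts those on all surfaces.
\end{coro}

\begin{proof}
An untwisted vector $V$ comes from a Dyck path if and only if $i<j\le i+V(i)$ implies $j+V(j)\le i+V(i)$ \cite{HT}. For any bracketing $V$, define $\bar V$ by decreasing $i$: put $\bar V(i)=0$ if $V(i)=0$, and otherwise
\[
i+\bar V(i)=\max\{\,j+\bar V(j) : i<j\le i+|V(i)|\,\}.
\]
By the same downward induction, $\bar V$ is the least Dyck bracket vector above $|V|$. For $Q$ satisfying (i), the pair $[V,Q]$ is a new interval if and only if $|V|\le W$, where $W(i)=\min(V_Q(i),V_Q(i+1))$ and $W(n+1)=0$. The vector $W$ satisfies the criterion above: if $i<j\le i+W(i)$ and $W(j)>0$, then $j+W(j)<j+V_Q(j)\le i+1+W(i)$. So $[V,Q]$ is a new interval if and only if $[\bar V,Q]$ is. Finally, $\bar V=V_P$ holds exactly when $V(i)=0$ wherever $V_P(i)=0$, and elsewhere $i+|V(i)|$ is one of the $h_P(i)$ nodes of the last factor under $i$. Each non-zero entry has $a$ possible signs, and we conclude by Theorem~\ref{thm:bip}.
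\end{proof}

\begin{rmk}\label{rmk:weak}
For $m=1$, untwisted bracketings are the Lehmer codes $V_\sigma(i)=\#\{j>i:\sigma(j)<\sigma(i)\}$ of permutations. Dyck paths correspond to the $231$-avoiding permutations $\tau$, which form a copy of the Tamari lattice in the weak order (see \cite{BW}). The inversions of such a $\tau$ are the pairs $i<j\le i+V_\tau(i)$. We recall why $V_\sigma\le V_\tau$ implies that every inversion of $\sigma$ is one of $\tau$; the converse is clear. Otherwise, take an inversion $(i,j)$ of $\sigma$ with $j>i+V_\tau(i)$ and $i$ maximal. For $i<k\le i+V_\tau(i)$, maximality gives $\sigma(k)<\sigma(j)<\sigma(i)$, so $V_\sigma(i)>V_\tau(i)$, a contradiction. Our intervals on orientable surfaces are therefore exactly the weak order intervals whose maximum avoids $231$. The surface is the sphere if and only if the minimum avoids $231$ too.
\end{rmk}

One case is left open. For $m\ge2$ on a non-orientable surface, Theorem~\ref{thm:const} records two degree distributions and the numbers of vertices of the other colors. These are the parameters of the series studied by Chapuy and Do{\l}\k{e}ga \cite{CD}. We do not know a simple reading of the other $m$ degree distributions on intervals in this case.

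\end{document}
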